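\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\newcommand{\ls}{\lambda_s}
\newcommand{\lu}{\lambda_u}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\begin{document}

\begin{center}
{\large\bf The fewest stimuli needed for adaptive control of unstable
periodic dynamics in excitable systems}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An unstable periodic orbit (UPO) of an excitable system can be estimated
while it is controlled by stimuli that shorten inter-excitation
intervals. Here we determine how few stimuli this requires, for a flip
saddle of an unknown second-order map with $r>1$ derivatives. If the map
is stationary, the minimum over $n$ intervals is $\log n/\log q+O(1)$,
where $q$ is an explicit function of $r$ and the eigenvalues (assumed
nonresonant if $r>2$). If the map drifts by at most $\nu$ per interval,
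the best mean spacing between stimuli is
$\frac{r}{r+1}\log(1/\nu)/\log|\lu|+O(\log\log(1/\nu))$, where $\lu$ is
the unstable eigenvalue. In each case we construct a controller that
attains the bound and prove that no controller can guarantee more.
\end{abstract}

\newpage

Feedback-timed electrical stimuli have been used to regularize cardiac
and neuronal rhythms {\em in vitro}~\cite{garfinkel,schiff} and cardiac
conduction in humans~\cite{humans}. In the form of OGY
control~\cite{ogy} suited to spontaneously firing tissue, a stimulus ends
an inter-excitation interval early, with the aim of putting the state on
the stable manifold of an unstable periodic orbit (UPO). Christini and
Collins~\cite{smp} proposed stable manifold placement (SMP), in which
this is done only when the state has strayed from the orbit.
Kaplan~\cite{kaplan} showed how to find the orbit by scanning the pacing
interval. Christini and Kaplan~\cite{ck} combined these ideas with linear
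regression on the intervals that end naturally. They showed by simulation
that a UPO can then be located, characterized, and tracked during
control.

Because stimulation can alter the tissue, Ref.~\cite{ck} measures the
quality of control by the number of stimuli. Its noise-free trial used
about one stimulus in 20 intervals. Adaptive SMP was later applied to
hippocampal slices~\cite{slutzky}, and a numerical re-examination
reported one stimulus in 14 intervals without noise~\cite{mishra}. Other
work has treated gain adaptation for one-sided control~\cite{hall},
event-triggered identification of finitely many unknown
parameters~\cite{kk}, and the least information rate that stabilizes a
known system~\cite{nair,kawan}. To our knowledge, the least number of
stimuli needed for an unknown nonlinear map has not been determined.

In this report we determine that number for flip saddles, the case
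studied in Ref.~\cite{ck}. For a stationary map, the number grows only
logarithmically with time, and we find it to within an additive constant.
For a drifting map, it grows linearly, and we find the rate to leading
order in the drift speed. Several of our tools are borrowed. Restarting
an iteration from an extrapolated fixed point goes back to
Steffensen~\cite{steffensen}, and nonlinear approximations of the stable
manifold were used for chaos control by Yagasaki and
Uozumi~\cite{yagasaki}. Our lower bounds alter the map where it has not
been observed, as is done in root finding~\cite{bww} and in the study of
the limits of feedback~\cite{xieguo}. In contrast to root finding, the
evaluations of the map along an orbit cost nothing here, and each
intervention can change only one coordinate, in one direction.

We consider the controlled system
\begin{equation}
\label{eq:model}
x_{n+1}=\min\{f(X_n),\,w_n\},\qquad X_n=(x_n,x_{n-1}),
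\end{equation}
where $x_n$ is the $n$th interval. A controller is any deterministic rule
that selects $w_n\in\mathbb R\cup\{\infty\}$ from the exact past
intervals and the record of past stimuli. A stimulus is delivered if
$w_n<f(X_n)$; otherwise the interval is natural. Let $N(n)$ count the
stimuli among the first $n$ intervals. The UPO is a fixed point
$x_\star=f(x_\star,x_\star)$ with eigenvalues $\lu<-1$ and $0<|\ls|<1$.
The controller {\em holds} it if $|x_n-x_\star|\le\delta$ for all $n$,
where $\delta$ is a small fixed tolerance.

Fix a real $r>1$, and put $p=\lceil r\rceil-1$ and $\alpha=\min(1,r-1)$.
We write $\|f\|_r\le M$ if the derivatives of $f$ of orders $1,\dots,p$,
and the $(r-p)$-H\"older constants of those of order $p$, are at most
$M$. We take $M$ larger than the norm of the linearized map. Let
$\mathcal F$ consist of the maps with $\|f\|_r\le M$ that have a fixed
point with eigenvalues $\ls,\lu$ and with $0<x_\star-x_0\le\delta_0$,
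where $x_{-1}=x_0$ is the initial condition. This is the state left by
constant pacing just below $x_\star$, as in the scan of
Ref.~\cite{kaplan}. Define $h_u=\log|\lu|$, $h_s=-\log|\ls|$,
$\kappa_0=h_u/h_s$, and
\begin{equation}
\label{eq:q}
q=\frac{r+\kappa}{1+\kappa},\qquad
\kappa=\begin{cases}\kappa_0&\text{if }\ls>0,\\
\min(\kappa_0,\sqrt r)&\text{if }\ls<0.\end{cases}
\end{equation}
The eigenvalues are {\em nonresonant} if the numbers $\ls^i\lu^l$ with
$i,l\ge0$ and $i+l\le p$ are distinct. This is automatic for $r\le2$.

Our first result is the following. {\em Let $\delta$, and then
$\delta_0$, be small enough. There is a controller, which is given only
$r$, such that for nonresonant eigenvalues and every $f\in\mathcal F$ it
holds the UPO, makes $x_n\to x_\star$, and achieves
\begin{equation}
\label{eq:upper}
N(n)\le\frac{\log n}{\log q}+C\qquad\text{for all }n\ge1.
\end{equation}
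The estimates of $x_\star$, $\ls$, and $\lu$ that it forms after $N$
stimuli have errors at most $C\exp(-cq^N)$. Conversely, for every
controller that holds the UPO throughout $\mathcal F$, even one given the
eigenvalues, some $f\in\mathcal F$ has}
\begin{equation}
\label{eq:lower}
N(n)\ge\frac{\log n}{\log q}-C\qquad\text{for all }n\ge1.
\end{equation}
Here $c$ and $C$ denote positive constants that may change from line to
line. They depend on $r$, $M$, and the eigenvalues, and in
Eq.~\ref{eq:lower} also on $\delta_0$. We write $a\asymp b$ for
$cb\le a\le Cb$.

We begin with the motion near the saddle. Put $y_n=x_n-x_\star$,
$s_n=y_n-\lu y_{n-1}$, and $u_n=y_n-\ls y_{n-1}$. We measure distances in
the norm for which $R_n=\|X_n-(x_\star,x_\star)\|=\max(|s_n|,|u_n|)$.
Then
\begin{equation}
\label{eq:su}
s_{n+1}=\ls s_n+g_n-v_n,\quad u_{n+1}=\lu u_n+g_n-v_n,\quad
y_n=\frac{\lu u_n-\ls s_n}{\lu-\ls},
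\end{equation}
where $v_n\ge0$ is the shortening caused by the stimulus and
$|g_n|\le CR_n^{1+\alpha}$. We take $\delta$ so small that
$|g_n|\le\eta_0R_n$, with $\eta_0$ small in terms of the eigenvalues, and
set $\theta=|\ls|+\eta_0<1$. Call a state {\em incoming} if $|s|>|u|$,
{\em outgoing} otherwise, and {\em balanced} if $|s|\asymp|u|$. Along
natural intervals, Eq.~\ref{eq:su} gives $R_{n+1}\asymp R_n$ and two
further facts:
\begin{itemize}
\item[(O)] If $X_n$ is outgoing, so is $X_{n+1}$. The sign of $u$
reverses, and $R_{n+1}\ge(|\lu|-\eta_0)R_n$. Also, $y_n$ has the sign of
$u_n$, and $|y_n|\asymp R_n$.
\item[(I)] If $X_{n+i}$ is incoming, so are $X_n,\dots,X_{n+i-1}$. Each
of these steps multiplies $R$ by at most $\theta$, and
$R_{n+i}\asymp e^{-h_si}R_n$.
\end{itemize}
The last estimate holds because the factors are $|\ls|+O(R^\alpha)$ and
$R$ decreases geometrically.

The controller for Eq.~\ref{eq:upper} works in cycles. Each cycle starts
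from a balanced state, at a distance $\eps$ from the fixed point. The
initial state is balanced, since on the diagonal $s=(1-\lu)y$ and
$u=(1-\ls)y$. The controller first allows $J=(p+1)(p+2)/2$ natural
intervals, and interpolates the $J$ observed values of $f$ by a
polynomial $\wh f$ of total degree at most $p$. For $r\le2$ this is the
linear fit of Ref.~\cite{ck}, made with three triplets.

Balance makes this fit well conditioned. If the cycle starts at $(s,u)$,
the $k$th node is $(s\ls^k,u\lu^k)+O(\eps^{1+\alpha})$. In coordinates
divided by $\eps$, the interpolation matrix therefore has the entries
\[
(s/\eps)^i(u/\eps)^l\,(\ls^i\lu^l)^k+O(\eps^\alpha),
\qquad 0\le k<J,\quad i+l\le p.
\]
Its main term is a Vandermonde matrix with distinct nodes, multiplied by
a diagonal matrix with entries of modulus $\asymp1$. Its inverse is thus
bounded. The Taylor polynomial $P$ of degree $p$ at the fixed point
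differs from $f$ by $O(\eps^r)$ at the nodes. Hence the coefficients of
degree $k$ in $\wh f-P$ are $O(\eps^{r-k})$, and $\wh f-f=O(\eps^r)$ at
distances $O(\eps)$. Since $x_\star$ is a simple zero of $P(x,x)-x$, the
fixed point $\wh x$ of $\wh f$ nearest the data, and its eigenvalues,
satisfy
\begin{equation}
\label{eq:fit}
|\wh x-x_\star|\le C\eps^r,\qquad
|\wh\lambda_s-\ls|+|\wh\lambda_u-\lu|\le C\eps^{r-1}.
\end{equation}
The coordinates $\wh s_n,\wh u_n$ computed from these estimates have
errors $O(\eps^\alpha R_n)$ whenever $R_n\ge c\eps$.

The cycle ends in one of two ways. If the first fit gives
$\wh\lambda_s<0$ and $\wh\kappa_0>\sqrt r$, the controller uses two
stimuli in every cycle. Otherwise it uses one. For small $\delta_0$ this
agrees with the choice that the true eigenvalues would give, except
possibly when $\kappa_0=\sqrt r$, where both choices will be seen to give
the same $q$.

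In a one-stimulus cycle, the controller computes the polynomial
$\wh\gamma$ of degree at most $p$ with $\wh\gamma(\wh x)=\wh x$,
$\wh\gamma'(\wh x)=\wh\lambda_s$, and
\begin{equation}
\label{eq:jet}
\wh f(\wh\gamma(x),x)-\wh\gamma(\wh\gamma(x))=O(|x-\wh x|^{p+1}).
\end{equation}
For $k\ge2$, the $k$th coefficient enters the equation of order $k$ with
the factor $\wh\lambda_u-\wh\lambda_s^k$, which is bounded away from
zero. The coefficients are therefore determined recursively and are
bounded. The controller waits until $\wh u_n\le-2|\wh s_n|$, which takes
$O(1)$ intervals, and sets $w_n=\wh\gamma(x_n)$. The stimulus is
delivered, because $f(X_n)-w_n=\lu u_n+O(\eps^{1+\alpha})>0$. The new
state has $u=O(\eps^{1+\alpha})$ and
$s=(\ls-\lu)y_n+O(\eps^{1+\alpha})$, so $|s|\asymp\eps$ by (O).

Count time from this state, follow its free orbit, and put
$z_i=x_i-\wh\gamma(x_{i-1})$, so that $z_0=0$. While $R_i=O(\eps)$,
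Eq.~\ref{eq:jet} and the mean value theorem give
\begin{align*}
z_{i+1}&=(\lu+O(\eps^\alpha))z_i+O(\eps^r),\\
x_{i+1}-\wh x&=(\ls+O(\eps^\alpha))(x_i-\wh x)+z_{i+1}.
\end{align*}
Let $i_\star=\lceil(r-1)\log(1/\eps)/(h_u+h_s)\rceil$. Because
$i_\star\eps^\alpha\to0$ and $\eps^re^{h_ui_\star}=o(\eps)$, induction up
to $i_\star$ gives
\begin{equation}
\label{eq:descent}
R_i\le C(\eps e^{-h_si}+\eps^re^{h_ui}),\qquad
R_{i_\star}\le C\eps^{(r+\kappa_0)/(1+\kappa_0)}.
\end{equation}

The next cycle should start near the closest approach of this orbit. The
orbit may come closer to $x_\star$ than $\wh x$ does, so the controller
uses the differences $\Delta_i=x_i-x_{i-1}$. By Eq.~\ref{eq:su},
\[
\widetilde u_i=\frac{\Delta_{i+1}-\wh\lambda_s\Delta_i}{\wh\lambda_u-1},
\qquad
\widetilde s_i=\frac{\Delta_{i+1}-\wh\lambda_u\Delta_i}{\wh\lambda_s-1}
\]
differ from $u_i,s_i$ by $O(\eps^\alpha R_i)$. The next cycle starts at
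the first $m$ with $|\widetilde u_m|\ge|\widetilde s_m|$; the interval
$x_{m+1}$ used in the test is its first natural interval. The test fails
at $i=0$, and it succeeds at the successor of any outgoing state. If it
never succeeds, the orbit converges by (I) with no further stimuli.
Otherwise, failure at $m-1$ and success at $m$ imply that $X_m$ is
balanced and $X_{m+1}$ is outgoing. All states before $m-1$ are incoming.
Thus (O) and (I) give $R_m\le CR_{i_\star}$, and the next cycle starts at
a distance at most $C\eps^q$.

In a two-stimulus cycle, let $d$ be $|\wh u|$ at the start of the cycle,
and let $d_0$ be its value in the first cycle. The controller waits until
$\wh u_n\le-\max(2|\wh s_n|,\sqrt{d_0d})$, and sets $w_n=w_{n+1}=\wh x$.
At that time $R_n\asymp\sqrt{d_0d}$. By (O), $y_n\le-cR_n$ and
$f(X_n)-x_\star\ge cR_n$, so the first stimulus is delivered. So is the
second, because $\ls\lu>0$ and
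\[
f(\wh x,x_n)-\wh x=-\ls\lu y_n+O(R_n^{1+\alpha})>0.
\]
The new state $(\wh x,\wh x)$ is balanced, and lies at a distance at most
$C\eps^r$. Here $r=q^2$. (If the next interval also equals $\wh x$, the
fixed point has been hit exactly and the controller stops.)

Now let $\eps_j$ be the starting distance of cycle $j=0,1,\dots$, and let
$Q=q$ or $Q=q^2$ according to whether cycles have one or two stimuli. We
have shown $\eps_{j+1}\le C\eps_j^Q$, which for small $\delta_0$ gives
$\log(\eps_0/\eps_j)\ge Q^j-1$. The state stays within
$C\sqrt{\eps_0\eps_j}$ of the fixed point during cycle $j$, so the UPO is
held and $x_n\to x_\star$. The stimuli of cycle $j$ come no earlier than
time $c\log(\eps_0/\eps_j)-C$. With one stimulus per cycle, this is
because $R_{n+1}\ge cR_n$ at every step. With two, it is because $R$ must
grow from $\eps_j$ to about $\sqrt{\eps_0\eps_j}$. If they come by time
$n$, then $Q^j\le Cn$. This proves Eq.~\ref{eq:upper}, and
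Eq.~\ref{eq:fit} gives the stated accuracy.

To prove Eq.~\ref{eq:lower}, we fix a controller and build a map against
it, moving the fixed point slightly whenever the state comes markedly
closer to it than before. Take $\theta<\theta_1<\theta_2<1$, and a smooth
function $\phi$ equal to 1 for $\|X\|\le\theta_2$ and to 0 for
$\|X\|\ge1$. Let $\beta$, and then $\eta$, be small constants. Let
$f^{(0)}$ be the affine map with eigenvalues $\ls,\lu$ and fixed point
$x^{(0)}=x_0+\delta_0/2$. Write $X^{(k)}=(x^{(k)},x^{(k)})$, and put
$\tau_0=0$ and $\rho_0=2\|X_0-X^{(0)}\|$.

Given $f^{(k)}$, run the controller on it until the first time
$\tau>\tau_k$ at which
\begin{equation}
\label{eq:trigger}
\|X_\tau-X^{(k)}\|\le\theta_1\rho,\qquad
\rho=\min\Bigl\{\beta\rho_k,\ \min_{0\le i<\tau}\|X_i-X^{(k)}\|\Bigr\}.
\end{equation}
If there is no such time, take $f=f^{(k)}$. Otherwise we make a
{\em move}: we set $\tau_{k+1}=\tau$, $\rho_{k+1}=\rho$, and
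\[
f^{(k+1)}(X)=f^{(k)}(X)+(1-\ls)(1-\lu)\,\zeta\,
\phi\bigl((X-X^{(k)})/\rho\bigr),\qquad|\zeta|\le\eta\rho^r.
\]
The added bump vanishes at all earlier states, so the history through
$X_\tau$ is unchanged. On the ball where the bump is constant,
$f^{(k+1)}$ is affine with fixed point $x^{(k+1)}=x^{(k)}+\zeta$. The
next bump is supported inside that ball. The derivatives of different
bumps thus have disjoint supports, and the limit $f$ satisfies
$\|f-f^{(0)}\|_r\le C\eta$. Its fixed point lies in all these balls and
obeys $|x_\star-x^{(k)}|\le2\eta\rho_{k+1}^r$. Hence $f\in\mathcal F$.

We choose $\zeta$ so that no waiting time is advantageous to the
controller. Under the new affine map, the free orbit from $X_\tau$
satisfies $x_{\tau+i}-x^{(k+1)}=a_i-\zeta b_i$. Here $a_i$ and $b_i$
solve the linearized recurrence, are independent of $\zeta$, and
\[
b_i=\frac{(1-\ls)\lu^{i+1}-(1-\lu)\ls^{i+1}}{\lu-\ls},\qquad b_0=1.
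\]
At most one $b_i$ with $i\ge0$ vanishes. None does if $\ls<0$, because
$|\lu/\ls|>(1+|\lu|)/(1+|\ls|)$. The nonzero ones satisfy
$|b_i|\asymp e^{h_ui}$. We can write $a_i=\zeta_\infty b_i+a\ls^i$, so
$|a_i/b_i-\zeta_\infty|\asymp|a|\,|\ls/\lu|^i$. On one of the two
intervals $\eta\rho^r/2\le\pm\zeta\le\eta\rho^r$, the distance to
$\zeta_\infty$ varies by at most a factor of 2. That interval contains
only $O(1)$ of the ratios $a_i/b_i$, so it contains a $\zeta$ at distance
at least $c\eta\rho^r$ from all of them. With this choice,
$|a_i-\zeta b_i|\ge c\eta\rho^re^{h_ui}$ whenever $b_i\ne0$.

From now on, $y_n,s_n,u_n,R_n$ refer to the final map $f$. Suppose that
$i=0$, or that the intervals $\tau+1,\dots,\tau+i$ are natural and
$X_{\tau+i}$ is incoming. By (I), the orbit has then stayed in the ball
where the bump is constant. Later moves change the map and its fixed
point by $O(\eta\beta^r\rho^r)$, and so change $y_{\tau+i}$ by
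$O(\eta\beta^r\rho^re^{h_ui})$. For small $\beta$ this is less than half
of the bound just obtained. Absorbing $\beta$ and $\eta$ into the
constants, we have
\begin{equation}
\label{eq:miss}
|y_{\tau+i}|\ge c\rho^re^{h_ui}\qquad\text{if }b_i\ne0.
\end{equation}

Let $D_n=\min_{0\le i\le n}R_i$. Before time $\tau_{k+1}$, all states are
at least $\rho_{k+1}$ from $X^{(k)}$. Their distances from $X^{(k)}$
therefore equal $R_i$ up to factors $1+O(\eta)$. It follows from
Eq.~\ref{eq:trigger} that $\rho_k\ge D_{\tau_k}$ and
$\rho_{k+1}\ge\beta D_{\tau_{k+1}-1}$. It also follows that, if $\tau_k$
is the last of these times before $n$, then
\begin{equation}
\label{eq:forced}
R_n\le\theta\min(D_{n-1},\beta\rho_k)\quad\Longrightarrow\quad
\text{a move occurs at time }n.
\end{equation}
Indeed, if no move occurred, the comparison of distances would extend to
$X_n$, and Eq.~\ref{eq:trigger} would hold at $n$. In particular, either
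$R_n\ge\theta\beta D_{n-1}$, or Eq.~\ref{eq:miss} applies with $\tau=n$
and $i=0$. In both cases
\begin{equation}
\label{eq:onestep}
D_n\ge cD_{n-1}^r.
\end{equation}

When $\ls>0$, the one-sidedness of the stimuli gives more. The initial
state lies in the cone $s\le|u|/2$. By Eq.~\ref{eq:su}, this cone is
preserved by a natural step, and by subtracting $v\ge0$ from both
coordinates. Within the cone, the subtraction reduces the norm by at most
a factor of 4. This is because either a coordinate of largest modulus is
nonpositive, or $u$ is the norm and $u-s\ge u/2$. Thus
\begin{equation}
\label{eq:cone}
D_n\ge cD_{n-1}\qquad\text{if }\ls>0.
\end{equation}

Let $t<t'$ index two successive stimulated intervals, and write
$A=D_{t-1}$, $B=D_t$, $A'=D_{t'-1}$, and $B'=D_{t'}$. Then
$A\ge B\ge A'\ge B'$. The central estimate is
\begin{equation}
\label{eq:key}
B'\ge cA^r(B/A')^{\kappa_0}.
\end{equation}
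To derive it, let $m$ be the last incoming time in $[t,t'-1]$, or $m=t$
if there is none. Since $R_{t'}\ge c|y_{t'-1}|$, (O) and (I) give
\begin{equation}
\label{eq:AB}
A'\asymp\min(B,R_m),\qquad B'\ge c\min(B,|y_m|).
\end{equation}
If $t\le n\le m$ and no move occurs in $[t,n]$, then
$D_n\ge\theta\beta A$. Otherwise (I) and Eq.~\ref{eq:forced}, in which
$\rho_k\ge A$, would force a move at $n$. Hence if no move occurs in
$[t,m]$, then $A\asymp B\asymp A'$, and Eq.~\ref{eq:key} follows from
Eq.~\ref{eq:onestep}.

If there is a move in $[t,m]$, let $\tau$ be the time of the first, and
put $i=m-\tau$. Then $D_{\tau-1}\ge cA$, so its radius satisfies
$\rho\ge cA$. Also $R_\tau\ge cB$, either because $\tau=t$ or because
$R_\tau\asymp R_{\tau-1}$. By (I), $A'\ge cBe^{-h_si}$. If $b_i\ne0$,
Eq.~\ref{eq:miss} now gives
\[
|y_m|\ge cA^re^{h_ui}\ge cA^r(B/A')^{\kappa_0}.
\]
With Eq.~\ref{eq:AB}, this proves Eq.~\ref{eq:key} unless $|y_m|\ge B$ or
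$b_i=0$. In the former case, Eq.~\ref{eq:AB} gives $B'\asymp A'\asymp B$.
In the latter, $i$ is bounded and $\ls>0$, so Eq.~\ref{eq:cone} gives the
same conclusion. In both cases Eq.~\ref{eq:key} reduces to $B\ge cA^r$,
which is Eq.~\ref{eq:onestep}.

Since $B\ge A'$, we may replace $\kappa_0$ by $\kappa$ in
Eq.~\ref{eq:key}. By Eq.~\ref{eq:q},
\[
B'(A')^\kappa\ge cA^rB^\kappa
=c\,(BA^\kappa)^q\,(A/B)^{(r-\kappa^2)/(1+\kappa)}\ge c\,(BA^\kappa)^q.
\]
The last step uses $\kappa^2\le r$ if $\ls<0$, and Eq.~\ref{eq:cone} if
$\ls>0$. Thus the value $\Phi_j$ of $-\log(BA^\kappa)$ at the $j$th
stimulus obeys $\Phi_{j+1}\le q\Phi_j+C$. The initial state is balanced,
so the first stimulus comes within a bounded time, and $\Phi_1\le C$ by
Eq.~\ref{eq:onestep}. Hence $\Phi_j\le Cq^j$.

There is no last stimulus. After one, the held orbit would be incoming
forever, Eq.~\ref{eq:forced} would force a move, and Eq.~\ref{eq:miss}
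would then contradict (I). Between stimuli $j$ and $j+1$, $R$ falls and
then rises geometrically while staying in $[A',C\delta]$. This takes at
most $C(1+\Phi_{j+1})$ intervals. The $j$th stimulus therefore comes by
time $Cq^j$, which proves Eq.~\ref{eq:lower}.

As an illustration, the H\'enon saddle of Ref.~\cite{ck} has
$\lu=-1.9237$ and $\ls=0.1559$. With $r=2$, Eq.~\ref{eq:q} gives
$\kappa\approx0.352$ and $q\approx1.74$. Asymptotically, each tenfold
increase in the duration of control then costs at most about 4.2 further
stimuli, using only linear fits. More generally, single placements are
optimal whenever $\ls>0$ or $|\lu|\,|\ls|^{\sqrt r}\le1$, which includes
every area-contracting flip saddle.

We now allow the system to be nonstationary. Replace $f$ in
Eq.~\ref{eq:model} by maps $f_n$ with
\begin{equation}
\label{eq:drift}
\|f_n\|_r\le M,\qquad\sup|f_{n+1}-f_n|\le\nu.
\end{equation}
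Additive dynamical noise bounded by $\nu/2$ is a special case. We assume
that $f_0$ has a fixed point within $\delta_0$ of $x_{-1}=x_0$. Its
continuation $x_{\star n}$ is assumed to have eigenvalues in a fixed
compact set $\Lambda$ of pairs with $\lu<-1$ and $0<|\ls|<1$. The fixed
point may travel arbitrarily far, and holding now means
$|x_n-x_{\star n}|\le\delta$. Put $L=\log(1/\nu)$.

Our second result is the following. {\em Let $\delta$, then $\delta_0$,
and then $\nu$ be small enough. There is a controller, given only $r$,
$M$, $\Lambda$, $\delta$, and $\nu$, that holds the UPO of every such
system. Whenever $\log|\lu|\le h$ at all times, it achieves
\begin{equation}
\label{eq:driftupper}
\liminf_{n\to\infty}\frac{n}{N(n)}\ge\frac{r}{r+1}\,\frac Lh-C\log L.
\end{equation}
Conversely, for every controller that holds all these systems, and every
$(\ls,\lu)\in\Lambda$, some system with these constant eigenvalues has}
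\begin{equation}
\label{eq:driftlower}
\limsup_{n\to\infty}\frac{n}{N(n)}\le
\frac{r}{r+1}\,\frac{L}{h_u}+C\log L.
\end{equation}
Here $C$ depends only on $r$, $M$, $\Lambda$, and $\delta$. No
nonresonance is needed.

The controller for Eq.~\ref{eq:driftupper} measures an arc of the stable
manifold, uses the measurement until it is out of date, and then starts
again. Put
\[
\sigma=\nu^{r/(r+1)}L^3,\qquad E=\lceil\sigma^{-1/r}L^3\rceil.
\]
Each epoch will last between $E$ and $2E$ intervals. Since
$2\nu E\le\sigma$, all maps in an epoch are within $\sigma$ of its first
map, which we call $f$.

By the stable manifold theorem for maps of H\"older class
$C^r$~\cite{ruelle}, the local stable manifold of $f$ is a graph
$x_n=\gamma(x_{n-1})$ of the same class, with $\gamma'(x_\star)=\ls$ and
$f(\gamma(x),x)=\gamma(\gamma(x))$. Its norm is bounded uniformly on a
fixed small neighborhood. To see this, differentiate the last identity
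$k\ge2$ times. This expresses
$(\partial_1f-\gamma'\circ\gamma)\gamma^{(k)}
-(\gamma')^k\gamma^{(k)}\circ\gamma$ through lower derivatives of
$\gamma$. The first coefficient is close to $\lu$, while $|\gamma'|<1$,
so the bounds and H\"older constants follow inductively. For $k=1$ the
same reasoning applies to
$(\partial_1f-\gamma'\circ\gamma)\gamma'=-\partial_2f$. At natural
intervals, $z_n=x_n-\gamma(x_{n-1})$ satisfies
\begin{equation}
\label{eq:z}
z_{n+1}=(\lu+O(R_n^\alpha))z_n+O(\sigma),\qquad
y_{n+1}=(\ls+O(R_n^\alpha))y_n+z_{n+1}.
\end{equation}

The controller works at a small amplitude $\rho\ll\delta$ that is
independent of $\nu$, and we take $\delta_0\le\rho^2$. Each epoch begins
within $C\rho^{1+b}$ of the fixed point, where $0<b<\alpha/2$ is a small
constant depending on $\Lambda$ and $r$. It has three stages.

First, the controller makes a rough fit. It paces twice at $x_n-\rho$,
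where $x_n$ is the current interval. Both stimuli are delivered, since
$\ls+\lu<0$. From the resulting balanced state it makes the three-point
linear fit. Eq.~\ref{eq:fit} applies with $\eps\asymp\rho$ and with
$1+\alpha$ in place of $r$, because $\sigma\ll\rho^{1+\alpha}$. For the
rest of the epoch, at distances $O(\rho)$, we therefore have
$\wh u_n=z_n+O(\rho^{1+\alpha})$, and at natural intervals
\begin{equation}
\label{eq:rough}
\wh s_{n+1}=\wh\lambda_s\wh s_n+O(\rho^{1+\alpha}),\qquad
\wh u_{n+1}=\wh\lambda_u\wh u_n+O(\rho^{1+\alpha}).
\end{equation}
As in a one-stimulus cycle, the controller then places the state on the
line $\wh u=0$.

Call a state {\em central} if $\max(|\wh s|,|\wh u|)\le\rho^{1+b}$. After
any placement with $\wh s=O(\rho)$ and $\wh u=O(\rho^{1+\alpha})$, a
{\em release} means allowing natural intervals until
$|\wh u|>\rho^{1+\alpha/2}$, or until $H$ intervals have passed. Here $H$
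is a large constant multiple of $L$. By Eq.~\ref{eq:rough}, a release
lasts at least $c\log(1/\rho)$ intervals, during which $\wh s$ decays to
$O(\rho^{1+c})$. For small $b$ it therefore ends at a central state. The
first stage ends with a release.

Second, the controller measures $\gamma$ on
$I=[\wh x-C_0\rho,\wh x-\rho/C_0]$, where $C_0$ is large in terms of
$\Lambda$. From a central state it paces at $x\in I$, and then at a trial
value $x'=\wh x+\wh\lambda_s(x-\wh x)+O(\rho^{1+\alpha})$. The first
stimulus is delivered because the natural interval is
$\wh x+O(\rho^{1+b})$. The second is delivered because the natural
interval exceeds $x'$ by $\lu(x-\wh x)+O(\rho^{1+b})>0$. A release
follows, starting with $z=x'-\gamma(x)$.

If this initial $|z|$ exceeds a sufficiently large multiple $C_1\sigma$,
then by Eq.~\ref{eq:z}, $z$ alternates in sign and grows geometrically.
The release then ends after some number $i<H$ of intervals, and
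$(-1)^i\wh u$ has the sign of $x'-\gamma(x)$. The controller uses this
sign to bisect on $x'$. A wrong sign can occur only when
$|x'-\gamma(x)|\le C_1\sigma$, so $\gamma(x)$ always stays within
$C_1\sigma$ of the bisection interval. Thus $O(L)$ trials determine
$\gamma(x)$ to $O(\sigma)$. Doing this on a uniform grid of mesh
$\asymp\sigma^{1/r}$, and interpolating by piecewise polynomials of
degree $p$, gives $\wh\gamma$ with $|\wh\gamma-\gamma|\le C\sigma$ on
$I$. The first two stages use $O(E/L^2)$ stimuli and $O(E/L)$ intervals.

Third, the controller sets $w_n=\wh\gamma(x_n)$ whenever
$\wh u_n\le-\rho$. Starting from a central state, Eq.~\ref{eq:rough}
shows that this first happens with $|\wh u_n|\le2\lu^2\rho$ and
$\wh s_n=O(\rho^{1+b})$. Hence $x_n\in I$, and the stimulus is delivered.
It leaves $|z|\le C\sigma$, and the state becomes central again before
the next stimulus.

Count time from such a placement. Until $|z|$ exceeds $L^{-1/\alpha}$,
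Eq.~\ref{eq:z} gives $R_i^\alpha\le C(e^{-ci}+1/L)$. The sum of these
terms over $O(L)$ steps is bounded, so $|z_i|\le C\sigma e^{h_ui}$ in
that range. The next stimulus requires $|z|\ge\rho/2>L^{-1/\alpha}$.
Successive stimuli in this stage are therefore separated by at least
\begin{equation}
\label{eq:gap}
T=\bigl(\log(1/\sigma)-C\log L\bigr)/h
\end{equation}
intervals.

The epoch ends at the first central state after $E$ intervals. This takes
only $O(L)$ more intervals. If $|z|\le C_1\sigma$ for $H$ steps, the
state becomes central. Otherwise $z$ grows and triggers a placement
within $O(L)$ steps, after which the state becomes central. The fraction
of stimulated intervals in an epoch is thus at most $1/T+O(L^{-2})$.
Since $T=O(L)$, Eq.~\ref{eq:driftupper} follows.

To prove Eq.~\ref{eq:driftlower}, we perturb the map after each stimulus,
so as to steer the orbit toward places that have not been observed
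recently. Start from the affine map with eigenvalues $\ls,\lu$ and fixed
point $x_0$, and take this point as the origin. Now put
$\sigma=\nu^{r/(r+1)}$. The {\em scales} are the $O(L)$ numbers
$a=2^i\nu\le\sigma$ with $i\ge0$. Let $K$ be a large constant and $\eta$
a small one. Call a time $t$ {\em fresh} at a scale $a>\nu$ if
\begin{equation}
\label{eq:fresh}
|x_{t-1}|\ge Ka^{1/r},\qquad|x_{t-1}-x_{n-1}|\ge2a^{1/r}
\end{equation}
for every $n\ge0$ with $t-2a/\nu<n<t$. At each stimulated interval $t$,
let $a$ be the largest fresh scale, and add to the maps $f_n$ the bump
\begin{equation}
\label{eq:bump}
\xi\,\max\Bigl(0,1-\frac{\nu|n-t|}{a}\Bigr)\,
\psi\Bigl(\frac{X-X_t}{a^{1/r}}\Bigr),\qquad|\xi|\le\frac{\eta a}{L}.
\end{equation}
Here $\psi$ is smooth and supported in $(-1,1)^2$, with $\psi(0)=1$. If
no scale is fresh, and also at $t=0$, we put $a=\nu$ and add the constant
$\xi$ to $f_t$ alone, with the same bound on $\xi$.

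By Eq.~\ref{eq:fresh}, these changes leave the history through $X_t$
unchanged, and bumps of the same scale have disjoint supports in time and
state. Each scale contributes $O(\eta/L)$ to the norm of the
perturbation, and $O(\eta\nu/L)$ to its change per step. The bumps vanish
within $c\nu^{1/r}$ of the origin, while the fixed point moves by only
$O(\nu)$, so the eigenvalues do not change. Thus the system is admissible
after any finite or infinite number of these changes.

The newly added term acts on the free orbit from $X_t$ only at its first
step. This is clear for a constant. For a bump, the total perturbation at
times $n\ge t$ is at most $C\eta\|X\|$, so Eq.~\ref{eq:su} holds with
$|g_n|\le\eta_0R_n$. If $X_t$ is outgoing, all later states have norm at
least $(1+c)R_t$. If it is incoming, later states have
$|s|\le(|\ls|+2\eta_0)|s_t|$ until their norm exceeds $2R_t$, after which
the norm keeps growing. In either case they stay at least
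$cR_t\ge cKa^{1/r}$ from $X_t$. For large $K$ this is outside the bump.

The gradient of the perturbation is $O(\sigma^{1-1/r})$ everywhere. Along
the free orbit, for $0\le k\le k_1=\lceil2L/h_u\rceil$, it follows that
\[
\frac{\partial x_{t+k}}{\partial\xi}=\frac{\lu^k-\ls^k}{\lu-\ls}
+O(L\sigma^{1-1/r}e^{h_uk}).
\]
Consequently there is a constant $k_0$ such that, for $k_0\le k\le k_1$,
the functions $x_{t+k}$ and $x_{t+k}-x_i$ with $i<t+k$ are monotone in
$\xi$, with derivatives of modulus at least $ce^{h_uk}$.

For each $\xi$, let $t+k+1$ index the controller's next stimulus, and let
$a'$ be the scale that we would assign to it. The controller holds the
orbit, so the values of $\xi$ with $k\ge k_1$ (including $k=\infty$) have
outer measure $O(\nu^2)$. This is less than half the length of the
allowed range of $\xi$. For $k<k_1$, we claim that the values giving a
particular pair $(k,a')$ have outer measure at most
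\begin{equation}
\label{eq:measure}
Ce^{-h_uk}a'/\sigma.
\end{equation}
If $k<k_0$, this holds because $a\le\sigma\le\nu/\sigma\le a'/\sigma$. If
$k\ge k_0$ and $a'>\sigma/2$, it holds because $|x_{t+k}|\le2\delta$. In
the remaining case, freshness fails at scale $2a'$. Then $x_{t+k}$ lies
within $C(a')^{1/r}$ of zero or of one of $O(a'/\nu)$ earlier intervals.
The measure is at most $Ce^{-h_uk}(a')^{1+1/r}/\nu$, and
Eq.~\ref{eq:measure} follows from
$(a')^{1/r}/\nu\le\sigma^{1/r}/\nu=1/\sigma$.

There are $O(L^2)$ pairs, so one of them accounts for outer measure at
least $ca/L^3$. We choose a $\xi$ that gives this pair. Then
\[
h_uk\le\log(1/\sigma)+\log(a'/a)+3\log L+C.
\]
When this is summed over successive stimuli, the terms $\log(a'/a)$
telescope to at most $L$. The $j$th stimulus therefore comes by time
$j(\log(1/\sigma)/h_u+C\log L)+CL$. This proves Eq.~\ref{eq:driftlower}.

These results give the exact leading cost, in stimuli, of estimating a
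flip saddle while controlling it. For a known stationary map, one exact
placement would suffice; for an unknown one, $\log n/\log q+O(1)$ stimuli
are necessary and sufficient. For a map known up to a disturbance of size
$\nu$, Eq.~\ref{eq:gap} with $\sigma=\nu$ would give a spacing of about
$L/h_u$; having to relearn a drifting map multiplies this by $r/(r+1)$.
The analysis also addresses the ill-conditioned regressions noted in
Ref.~\cite{ck}: a fit made near the closest approach to the saddle is
always well conditioned after rescaling.

Several questions lie outside these results, which are local, worst-case
statements about Eq.~\ref{eq:model} with exactly measured and exactly
timed intervals. The stationary law needs ever finer precision, so in an
experiment it could apply only until the noise floor is reached. The
drift law allows bounded dynamical noise, but not Gaussian noise or
timing error. We have not determined the minimum for maps of higher
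order, or for stationary resonant saddles with $r>2$. Finally, we report
no simulations or experiments, and it remains to be seen whether real
tissue drifts slowly enough for these savings to be realized.

\end{document}
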